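\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\setenumerate[1]{label=\textup{(\roman*)}}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\pv}{p.v.}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Existence and shape of solitary waves for the Whitham--Green--Naghdi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Whitham--Green--Naghdi equations are a fully nonlinear shallow water model with the exact dispersion relation of water waves. Their solitary waves were known to exist only at small amplitude. We prove that at every supercritical speed $c$ there is a smooth, even, positive and exponentially decaying solitary wave with a single nondegenerate crest, and that its height is of order $c^2$ as $c\to\infty$. This settles a conjecture of Duch\^ene and Klein. The main tool is a maximum principle for the quasilinear nonlocal profile equation, valid at any amplitude. We combine it with a priori estimates and a degree argument.
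\end{abstract}

\noindent\emph{Keywords:} Green--Naghdi equations, full dispersion, solitary waves, nonlocal maximum principle, a priori estimates, decay.

\smallskip
\noindent\emph{2020 Mathematics Subject Classification:} 76B25, 35Q35, 35C08, 35B50, 47H11.

\section{Introduction}
\subsection{The problem}
The Serre--Green--Naghdi equations describe long gravity waves on a layer of ideal fluid, with no restriction on the amplitude. Their dispersion relation is accurate only at low frequencies. To correct it while keeping the Hamiltonian structure, Duch\^ene, Israwi and Talhouk \cite{DIT} introduced the system now called the Whitham--Green--Naghdi equations. In one dimension, with unit gravity and unit depth at rest, it reads
\begin{equation}\label{WGN}
\begin{cases}
\partial_t\zeta+\partial_x(hu)=0,\\[2pt]
\partial_t\big(u-\frac1{3h}A(h^3Au)\big)+\partial_x\zeta+u\partial_xu
=\partial_x\big(\frac u{3h}A(h^3Au)+\frac12h^2(Au)^2\big).
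\end{cases}
\end{equation}
Here $\zeta$ is the surface elevation, $h=1+\zeta>0$ is the depth and $u$ is the averaged horizontal velocity. The operator $A$ is the Fourier multiplier with symbol $i\xi F(\xi)$, where
\[
F(\xi)=\sqrt{\frac{3(\xi\coth\xi-1)}{\xi^2}}.
\]
The derivation and the justification of this model can be found in \cite{Em,EP}.

A solitary wave of speed $c$ is a solution that depends only on $x-ct$ and vanishes at infinity. For such a wave the first equation gives $u=c\zeta/h$. We set
\[
\lambda=c^{-2},\qquad w=1/h,\qquad q=w^{-3}Aw,\qquad R(h)=\tfrac12(h^2-1)-\lambda h^2(h-1).
\]
After one integration and multiplication by $\lambda h^2$, the second equation becomes
\begin{equation}\label{profile}
\tfrac13Aq+\tfrac12w^2q^2+R(h)=0\quad\text{on }\R.
\end{equation}
Conversely, a smooth positive solution of \eqref{profile} gives a solution of \eqref{WGN} with $u=c(1-w)$.

The classical Serre--Green--Naghdi equations correspond to $F\equiv1$. Then \eqref{profile} is an ordinary differential equation, and for every $c>1$ it has the explicit solution
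\begin{equation}\label{SGN}
\zeta(x)=(c^2-1)\sech^2\Big(\tfrac{\sqrt{3(c^2-1)}}{2c}\,x\Big).
\end{equation}
With the exact dispersion relation one might expect a different picture. Indeed, the branch of solitary water waves ends at a highest wave \cite{AT}, and so do the branches of periodic and solitary waves of the Whitham equation \cite{EW,TWW,ENW}.

To our knowledge, the only existence theorem for solitary waves of \eqref{WGN} is due to Duch\^ene, Nilsson and Wahl\'en \cite{DNW}. By a penalized constrained minimization they obtain waves of small $L^2$ norm. These are close to Korteweg--de Vries solitons, and their speeds are close to $1$. Duch\^ene and Klein \cite{DK} later computed waves with speeds up to $c=100$ and saw no sign of a highest wave. They conjectured \cite[Conjecture 2.2]{DK} that smooth, rapidly decaying solitary waves exist for all $c>1$, with the following properties:
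\begin{enumerate}
\item $\zeta$ and $u$ are positive;
\item each of them has a single critical point, which is a nondegenerate maximum;
\item they are symmetric about this point;
\item $\max\zeta\sim c^2$ and $\max u\sim c$ as $c\to\infty$.
\end{enumerate}
Our aim is to prove this conjecture and to determine in which sense (iv) holds.

\subsection{Main results}
We call a solitary wave \emph{bell-shaped} if $\zeta\in H^\infty(\R)$ is nonzero, even and nonincreasing on $(0,\infty)$. Our first result gives existence together with (i)--(iii).

\begin{theorem}\label{thm:main}
For every $c>1$, system \eqref{WGN} has a bell-shaped solitary wave of speed $c$. Every such wave satisfies
\[
\zeta,u>0\ \text{ on }\R,\qquad \zeta',u'<0\ \text{ on }(0,\infty),\qquad \zeta''(0)<0,\quad u''(0)<0.
\]
Moreover, $e^{\nu|x|}\zeta(x)$ has a finite positive limit as $|x|\to\infty$, where $\nu\in(0,\pi/2)$ is the root of $\tan\nu=c^2\nu$.
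\end{theorem}

The second result concerns the height.

\begin{theorem}\label{thm:height}
Every bell-shaped solitary wave of speed $c>1$ satisfies
\[
\max\zeta>c^2-1,\qquad c-c^{-1}<\max u<c.
\]
In addition, there is an absolute constant $C$ such that, if $c\ge3$,
\[
(1+C^{-1})\,c^2\le1+\max\zeta\le Cc^2.
\]
\end{theorem}

Thus the waves are always taller than those in \eqref{SGN}. Property (iv) holds for $u$ as an asymptotic equivalence. For $\zeta$ it holds as an order of magnitude, which is how the computations are described in \cite{DK}, and the ratio $\max\zeta/c^2$ does not tend to $1$.

Two features make \eqref{profile} difficult. First, $A$ has order $1/2$, so the natural energy $\int w^{-3}(Aw)^2$ controls neither $\sup h$ nor $\inf h$. Second, the nonlinearity sits between two nonlocal operators, and $A(w^{-3}A\,\cdot)$ has no evident maximum principle. Our main observation (Theorem~\ref{thm:max}) is that the \emph{derivative} of the equation has one at every even monotone profile, whatever its size. The quadratic term $\frac12w^2q^2$ compensates for the contributions of the wrong sign.

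To use this, we fix the speed and add a localized surface pressure to \eqref{profile}. We bound all monotone solutions a priori and show that none exists when the pressure acts on a long interval. For small pressure there is one monotone solution near the rest state, and it has index one. The Leray--Schauder degree then forces a nontrivial solution without pressure.

Several parts of this scheme have precedents. The combination of a forcing term, a Pohozaev identity and degree theory is classical for superlinear elliptic equations \cite{FLN}, and Wheeler \cite{Wh} continued solitary water waves in a surface pressure. Long plateaus are excluded by a conjugate flow argument, as in \cite{CWW}. We study the kernel through Stieltjes functions, as Ehrnstr\"om and Wahl\'en \cite{EW} did for the Whitham kernel, and we read the decay rate from the poles of the symbol, as in \cite{BL,Ar}.

We do not address the uniqueness or the stability of the waves.

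\subsection{Notation}
We write $\widehat v(\xi)=\int_\R e^{-ix\xi}v(x)\,dx$, $H^\infty=\bigcap_sH^s(\R)$ and $r^+=\max\{r,0\}$. Integrals without limits are over $\R$, and the constant $C$ may change from line to line. The kernel $k$ is defined by $\widehat k=F$. Thus $Av=k*v'$, the operator $A$ is skew-symmetric, and $\|v\|_{H^s}+\|Av\|_{H^s}$ is equivalent to $\|v\|_{H^{s+1/2}}$.

A \emph{monotone profile} is an even function $w>0$ with $1-w\in H^\infty$ and $w'\ge0$ on $(0,\infty)$. We attach to it
\[
h=1/w,\qquad \zeta=h-1,\qquad \eta=1-w,\qquad z=Aw,\qquad q=h^3z,\qquad h_0=h(0).
\]

\section{Some identities}
Since $F(\xi)^2=\sum_{n\ge1}6/(\xi^2+n^2\pi^2)$, the kernel $k*k$ is explicit. Away from the origin we set
\[
K=k'',\qquad Q(r)=(k*k)''(r)=3\sum_{n\ge1}n\pi e^{-n\pi|r|}=\frac{3\pi}{4\sinh^2(\pi r/2)}.
\]
The kernel $k$ itself is not explicit. The properties we need are proved in the appendix.

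\begin{lemma}\label{lem:kernel}
The kernel $k$ is even, positive and completely monotone on $(0,\infty)$. For $r>0$ the following hold.
\begin{enumerate}
\item $e^{\pi r}k(r)$ is nonincreasing, $k(r)\le C(1+r^{-1/2})e^{-\pi r}$ and $\min\{r,1\}|k'(r)|\le Ck(r)$. If $r\le1$, then $|k'(r)|\ge C^{-1}r^{-3/2}$.
\item $3|k'(r)|\le2rK(r)$.
\item $\pi r^3K(r)^2\le Q(r)$.
\item $\int_0^\infty k(\rho)|K'(r+\rho)|\,d\rho\le\frac12|Q'(r)|$.
\end{enumerate}
\end{lemma}

For $s>0$ let $k_s(y)=k(y-s)-k(y+s)$. This function is odd and positive on $(0,\infty)$. It is increasing and convex on $[0,s)$, and decreasing on $(s,\infty)$. For a monotone profile,
\begin{equation}\label{fold}
z(y)=\int_0^\infty k_s(y)w'(s)\,ds,\qquad\text{where }k_s(y)\ge2y|k'(s)|\ \text{ if }0<y<s.
\end{equation}
In particular $z$ and $q$ are odd, and nonnegative on $(0,\infty)$.

We now introduce the pressure. Fix an even $f\in C_c^\infty((-2,2))$, nonincreasing on $(0,\infty)$, with $f=1$ on $[-1,1]$. Put
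\[
f_\sigma=\sigma f\quad\text{if }0\le\sigma\le1,\qquad f_\sigma(x)=f\big((|x|-\sigma+1)^+\big)\quad\text{if }\sigma\ge1.
\]
For $0<\lambda<1$ and $\sigma\ge0$, a \emph{monotone solution} is a monotone profile such that
\begin{equation}\label{forced}
\tfrac13Aq+\tfrac12w^2q^2+R(h)=f_\sigma h^2\quad\text{on }\R.
\end{equation}
Bell-shaped waves correspond to nonconstant monotone solutions with $\sigma=0$. The next identity replaces the first integral of the local equation.

\begin{proposition}
Let $w$ be a monotone solution and $V(h)=\frac12(h-1)^2(h^{-1}-\lambda)$. For all $x\in\R$,
\begin{equation}\label{first}
V(h(x))+\frac{q(x)z(x)}6=\frac13\iint_{y<x<s}\big(w'(s)q(y)+q(s)w'(y)\big)|k'(s-y)|\,dy\,ds+\int_x^\infty f_\sigma h^2w'.
\end{equation}
\end{proposition}

\begin{proof}
Multiply \eqref{forced} by $w'$ and integrate over $(x,\infty)$. We have $R(h)w'=-(V(h))'$, and two integrations by parts give
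\[
\frac12\int_x^\infty w^2w'q^2=-\frac{q(x)z(x)}6-\frac13\int_x^\infty zq'=\frac{q(x)z(x)}6+\frac13\int_x^\infty qAw'.
\]
Since $Av(s)=\pv\int k'(s-y)v(y)\,dy$,
\[
\int_x^\infty(w'Aq+qAw')=\pv\iint_{s>x}\big(w'(s)q(y)+q(s)w'(y)\big)k'(s-y)\,dy\,ds.
\]
The integrand is antisymmetric in $(s,y)$, so the region $y>x$ does not contribute. In the region $y<x$ the integral converges absolutely and $k'(s-y)<0$.
\end{proof}

\begin{corollary}\label{cor:poho}
Every monotone solution satisfies $\lambda\int\zeta^2\le\int\zeta^2/h$.
\end{corollary}

\begin{proof}
The last term in \eqref{first} is nonnegative for all $x$. Integrating over $x\in\R$, we obtain
\[
\int V(h)\ge\frac16\int q\,(\tilde k*w'),\qquad \tilde k(r)=2|rk'(r)|-k(r).
\]
By Lemma~\ref{lem:kernel}(ii), the even function $\tilde k$ is nonincreasing on $(0,\infty)$. As in \eqref{fold}, $\tilde k*w'$ is therefore odd, and nonnegative on $(0,\infty)$. Hence $\int V(h)\ge0$.
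\end{proof}

\section{The maximum principle}
Differentiating \eqref{forced} gives
\begin{equation}\label{diff}
\tfrac13T+\big(wq^2-h^2R'(h)+2f_\sigma h^3\big)w'=f_\sigma'h^2,\qquad\text{where }T=(Aq)'+3w^2qq'.
\end{equation}
In this section we prove the following inequality for $T$. It does not use the equation.

\begin{theorem}\label{thm:max}
Let $w$ be a monotone profile. If $x>0$ and $w'(x)=0$, then
\begin{equation}\label{max1}
T(x)\ge\frac1{50}\int_0^\infty\big(Q(s-x)-Q(s+x)\big)w'(s)\,ds.
\end{equation}
If $w''(0)=0$, then $T'(0)\ge\frac1{25}\int_0^\infty|Q'|w'$.
\end{theorem}

Since $f_\sigma'\le0$ on $(0,\infty)$ and $f_\sigma''(0)=0$, comparison with \eqref{diff} gives at once the following consequence.

\begin{corollary}\label{cor:nodal}
A nonconstant monotone solution satisfies $w'>0$ on $(0,\infty)$ and $w''(0)>0$.
\end{corollary}

We fix $x>0$ and set $K_\pm(y)=K(y-x)\pm K(y+x)$, so that $0\le K_-\le K_+$ on $(0,\infty)$. For $v\in L^1(\R)$ of class $C^2$ near $x$, put
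\[
\cD v=(Av)'(x)=\pv\int\big(v(y)-v(x)\big)K(y-x)\,dy.
\]
If $v$ is odd and vanishes near $x$, then $\cD v=\int_0^\infty vK_-$. For $t\ge0$ with $t\ne x$, we write $d=|t-x|$ and $D=t+x$, and we define
\[
a(t)=k_t(x)=\int_d^D|k'|,\qquad I(t)=\int_d^DK,\qquad \Lambda(t)=\cD k_t=Q(d)-Q(D),
\]
\[
p(t)=k_t'(x)=\begin{cases}-\int_0^tK_+=-I(t)&\text{if }t<x,\\[2pt] \int_t^\infty K_+=|k'(d)|+|k'(D)|&\text{if }t>x.\end{cases}
\]
The term of $T(x)$ that is linear in $w'$ has the positive kernel $\Lambda$. We begin by comparing the other kernels with it.

\begin{lemma}\label{lem:const}
At every $t>0$ with $t\ne x$,
\begin{equation}\label{const1}
a|p|\le\frac8{9\pi}\Lambda,\qquad dI^2\le\frac4{9\pi}\Lambda,\qquad\text{and}\qquad\frac tx\,dI^2\le\frac1\pi\Lambda\ \text{ if }t>x.
\end{equation}
If $t<x$ and $r=(2t-x)^+$, then
\begin{equation}\label{const2}
3a(t)\,\frac{a(t)-a(r)}{t-r}\le\frac12\Lambda(t).
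\end{equation}
\end{lemma}

\begin{proof}
Let $\tau=d/D$ and $\kappa=\frac4{3\sqrt\pi}\,d\sqrt{Q(d)}$. The function $\rho^2Q(\rho)$ is decreasing on $(0,\infty)$. Together with Lemma~\ref{lem:kernel}(iii), this gives
\[
K(\rho)\le\tfrac34\kappa\rho^{-5/2}\ \text{ for }\rho\ge d,\qquad \kappa^2d^{-2}(1-\tau^2)\le\tfrac{16}{9\pi}\Lambda.
\]
By integration, $|k'(\rho)|\le\frac12\kappa\rho^{-3/2}$ for $\rho\ge d$, and
\[
a\le\kappa d^{-1/2}(1-\tau^{1/2}),\qquad I\le\tfrac12\kappa d^{-3/2}(1-\tau^{3/2}),\qquad|p|\le\tfrac12\kappa d^{-3/2}(1+\tau^{3/2}).
\]
Both $(1-\tau^{1/2})(1+\tau^{3/2})$ and $(1-\tau^{3/2})^2$ are at most $1-\tau^2$. Moreover $1-\tau^{3/2}\le\frac32(1-\tau)$, and $t/x=(1+\tau)/(1-\tau)$ if $t>x$. This proves \eqref{const1}.

Let $\beta=1-2^{-1/2}$. Since $\frac{16\beta}{3\pi}=0.497\ldots<\frac12$, inequality \eqref{const2} follows from
\begin{equation}\label{const3}
a(t)\,\frac{a(t)-a(r)}{t-r}\le\beta\kappa^2d^{-2}(1-\tau^2).
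\end{equation}
Note that $2t=d(1-\tau)/\tau$. If $t\le x/2$, then $r=0$, and \eqref{const3} holds because
\[
\frac{2\tau(1-\tau^{1/2})^2}{(1-\tau)(1-\tau^2)}=\frac{2\tau}{(1+\tau^{1/2})^2(1+\tau)}\le\frac14<\beta.
\]
If $t>x/2$, then $\tau<1/3$ and $t-r=d$, so that
\[
\frac{a(t)-a(r)}{t-r}\le\frac1d\int_d^{2d}|k'|+|k'(2t)|\le\kappa d^{-3/2}\Big(\beta+\frac12\Big(\frac\tau{1-\tau}\Big)^{3/2}\Big)\le\kappa d^{-3/2}(\beta+\tau^{3/2}).
\]
In this range $\tau^{3/2}\le\beta(\tau^{1/2}+\tau+\tau^{3/2})$. Hence $(1-\tau^{1/2})(\beta+\tau^{3/2})\le\beta(1-\tau^2)$, which gives \eqref{const3}.
\end{proof}

In the next two lemmas, $w$ is a positive multiple of a monotone profile, and $w=1$ in a neighborhood of $x$. Then $q=z$ near $x$, and \eqref{fold} gives
\begin{equation}\label{Tsum}
T(x)=\int_0^\infty\big(\cD(w^{-3}k_s)+3a(s)z'(x)\big)w'(s)\,ds,\qquad z'(x)=\int_0^\infty pw'.
\end{equation}
We estimate the integrand separately on each side of $x$.

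\begin{lemma}\label{lem:left}
If $0<s<x$, then
\[
\cD(w^{-3}k_s)+3a(s)z'(x)\ge\frac12\Lambda(s)+3a(s)\int_x^\infty(1-w^{-4})pw'.
\]
\end{lemma}

\begin{proof}
We have
\[
\cD(w^{-3}k_s)=\Lambda(s)+\int_0^\infty(w^{-3}-1)k_sK_-,\qquad z'(x)=-\int_0^x(1-w)K_++\int_x^\infty pw'.
\]
On $(x,\infty)$ we use $k_sK_-\le a(s)K_+$ to get
\[
\int_x^\infty(1-w^{-3})k_sK_-\le3a(s)\int_x^\infty w^{-4}pw'.
\]
On $(0,x)$, let $r=(2s-x)^+$ and $\psi(y)=\min\{1,(y-r)^+/(s-r)\}$. We claim that $k_s\ge a(s)\psi$ there. This is clear outside $(r,s)$. If $r<y<s$, then $s-y\le x-s$, and since $|k'|$ decreases,
\[
k_s(y)=\int_{s-y}^{s+y}|k'|\ge\frac ys\int_{x-s}^{x+s}|k'|\ge a(s)\psi(y).
\]
On $(0,x)$ we also have $0\le1-w\le1$ and $w^{-3}-1\ge3(1-w)$. Therefore
\[
\int_0^x\big((w^{-3}-1)k_sK_--3a(s)(1-w)K_+\big)\ge-3a(s)\int_0^x(K_+-\psi K_-).
\]
Finally, $K_-=a''$ on $(0,x)$ and $a'(0)=2|k'(x)|$, so
\[
\int_0^x(K_+-\psi K_-)=2\int_x^{2x}K+\int_0^s(1-\psi)a''\le\frac{a(s)-a(r)}{s-r}.
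\]
We conclude by \eqref{const2}.
\end{proof}

\begin{lemma}\label{lem:right}
Let $s>x$. For $0<t<s$ with $t\ne x$, set $\Theta(t,s)=\cD(k_s\one_{(-t,t)})$. Then
\begin{equation}\label{right1}
\cD(w^{-3}k_s)\ge\frac12w(s)^{-3}\Lambda(s)+3\int_0^s\Theta(t,s)w(t)^{-4}w'(t)\,dt.
\end{equation}
Moreover, with $d=|t-x|$, the quantity $E=\Theta(t,s)+a(s)p(t)$ satisfies
\begin{equation}\label{right2}
E\ge-p(s)\big(dI(t)+a(t)\big)\qquad\text{and}\qquad E\ge-\max\{1,t/x\}\,a(s)I(t).
\end{equation}
\end{lemma}

\begin{proof}
We decompose
\[
w(y)^{-3}=w(s)^{-3}-\big(w(s)^{-3}-w(y)^{-3}\big)^++3\int_0^s\one_{(-t,t)}(y)\,w(t)^{-4}w'(t)\,dt.
\]
The positive part is at most $w(s)^{-3}$ and vanishes for $|y|\le s$. Thus \eqref{right1} follows from Lemma~\ref{lem:kernel}(iv), which gives
\[
\int_s^\infty k_sK_-\le\int_{s-x}^{s+x}\!\int_0^\infty k(\rho)|K'(r+\rho)|\,d\rho\,dr\le\frac12\Lambda(s).
\]
For $t$ on either side of $x$ we have
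\[
E=\pv\int_{-t}^t\big(k_s(y)-k_s(x)\big)K(y-x)\,dy.
\]
Let $v(y)=k_s(y)-a(s)-p(s)(y-x)$. By convexity $v\ge0$ on $[0,s)$, and since $k_s$ is odd, $v(y)+v(-y)=2v(0)\ge0$. As $K(y-x)\ge K(y+x)$ for $y>0$, it follows that $\int_{-t}^tv(y)K(y-x)\,dy\ge0$. Hence
\[
E\ge-p(s)\int_d^D\rho K(\rho)\,d\rho\ge-p(s)\big(dI(t)+a(t)\big).
\]
If $t<x$, the second bound in \eqref{right2} says that $\Theta(t,s)=\int_0^tk_sK_-\ge0$. If $t>x$, we write
\[
E=\int_0^d\big[k_s(x+\rho)+k_s(x-\rho)-2k_s(x)\big]K(\rho)\,d\rho-\int_d^D\big[k_s(x)-k_s(x-\rho)\big]K(\rho)\,d\rho.
\]
The first bracket is nonnegative by convexity; for $\rho>x$ one uses $k_s(\rho+x)-k_s(\rho-x)\ge k_s(2x)\ge2k_s(x)$. The second bracket increases with $\rho$, while $K$ decreases. By Chebyshev's inequality, we therefore get a lower bound by replacing $K$, in both integrals, with its mean $I(t)/(2x)$ over $(d,D)$. This gives
\[
E\ge\frac{I(t)}{2x}\int_{-t}^t\big(k_s(y)-k_s(x)\big)dy=-\frac tx\,a(s)I(t).\qedhere
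\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Assume first that $w'=0$ near $x$. We replace $w$ with $w/w(x)$, which multiplies $T$ by $w(x)^2$. On $(x,\infty)$ we set $g=\sqrt{ap}$ and $X(t)=\int_t^\infty gw'$, and we define $\cX,\cY,\cZ\ge0$ by
\[
\cX^2=\int_x^\infty X^2w^{-5}w',\qquad\cY^2=\int_x^\infty\Lambda w^{-3}w',\qquad\cZ^2=\int_0^x\Lambda w'.
\]
We insert Lemmas~\ref{lem:left} and \ref{lem:right} into \eqref{Tsum}, and name the variables in each double integral so that $t<s$. This yields
\begin{equation}\label{TB}
T(x)\ge\frac12\cY^2+\frac12\cZ^2+3\iint_{0<t<s,\ s>x}B(t,s)\,w'(t)w'(s)\,dt\,ds,
\end{equation}
where
\[
B(t,s)=w(t)^{-4}\Theta(t,s)+a(s)p(t)+\big(1-\one_{t<x}\,w(s)^{-4}\big)a(t)p(s).
\]

Let $x<t<s$. Then
\[
B=\big(1-w(t)^{-4}\big)\big(a(s)p(t)+a(t)p(s)\big)+w(t)^{-4}\big(E+a(t)p(s)\big).
\]
By \eqref{right2}, $-E-a(t)p(s)$ is at most the minimum, and hence the geometric mean, of $p(s)\,dI(t)$ and $\frac txa(s)I(t)$. So \eqref{const1} gives
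\[
B\ge2\big(1-w(t)^{-4}\big)g(t)g(s)-\pi^{-1/2}w(t)^{-4}\sqrt{\Lambda(t)}\,g(s).
\]
Since $2Xgw'=-(X^2)'$, an integration by parts and the Cauchy--Schwarz inequality show that these pairs contribute to \eqref{TB} at least
\[
12\cX^2-\frac3{\sqrt\pi}\cX\cY.
\]

Let $t<x<s$. Now $\Theta\ge0$ and $w(t)\le1$, so $B\ge E+(1-w(s)^{-4})a(t)p(s)$. Taking again the geometric mean of the two bounds from \eqref{right2}, and using \eqref{const1},
\[
B\ge-g(s)\sqrt{dI(t)^2+w(s)^{-4}a(t)I(t)}\ge-\frac2{3\sqrt\pi}\sqrt{\Lambda(t)}\,\big(1+w(s)^{-4}\big)g(s).
\]
We have $\int_0^xw'\le1$ and $\int_x^\infty w^{-5}w'\le\frac14$. Hence $\int_0^x\sqrt\Lambda\,w'\le\cZ$ and, by \eqref{const1},
\[
\int_x^\infty(1+w^{-4})gw'=4\int_x^\infty Xw^{-5}w'+2\int_x^\infty gw^{-4}w'\le2\cX+\sqrt{\frac8{9\pi}}\,\cY.
\]
Altogether,
\[
T(x)\ge12\cX^2+\frac12\cY^2+\frac12\cZ^2-\frac3{\sqrt\pi}\cX\cY-\frac4{\sqrt\pi}\cX\cZ-\frac{4\sqrt2}{3\pi}\cY\cZ.
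\]
The last three constants are smaller than $1.7$, $2.3$ and $0.61$, respectively, and
\[
1.7\cX\cY\le5\cX^2+0.145\cY^2,\quad 2.3\cX\cZ\le7\cX^2+0.19\cZ^2,\quad 0.61\cY\cZ\le0.325\cY^2+0.29\cZ^2.
\]
Thus $T(x)\ge\frac1{50}(\cY^2+\cZ^2)$. For the original profile this reads
\[
T(x)\ge\frac1{50}\int_0^\infty\max\{w(x),w(s)\}^{-3}\Lambda(s)w'(s)\,ds,
\]
and \eqref{max1} follows because $w\le1$.

Suppose next only that $w'(x)=0$, so that also $w''(x)=0$. Define monotone profiles $w_\varepsilon$ by $w_\varepsilon'(y)=\big(1-f((|y|-x)/\varepsilon)\big)w'(y)$. Then $w_\varepsilon-w\to0$ in $H^3$, so $T_\varepsilon\to T$ in $H^1$, and \eqref{max1} passes to the limit by Fatou's lemma.

Finally, let $w''(0)=0$, so that $w'(y)=O(|y|^3)$. Take $w_\varepsilon'(y)=(1-f(y/\varepsilon))w'(y)$. Now $w_\varepsilon-w\to0$ in $H^4$ and $T_\varepsilon\to T$ in $H^2$. The function $T_\varepsilon$ is odd and satisfies \eqref{max1} for $0<x<\varepsilon$. Dividing by $x$, and letting $x\to0$ and then $\varepsilon\to0$, we obtain the bound on $T'(0)$.
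\end{proof}

\section{Existence in the whole supercritical regime}
\subsection{Uniform estimates}
We now bound monotone solutions, keeping track of $\lambda$ for later use. Given such a solution, we set
\[
x_0=\min\{x\ge0:\lambda h(x)\le2\},\qquad L=\log(3+\lambda h_0).
\]
We first show that the crest has little influence at distance $3L$ from $[-x_0,x_0]$.

\begin{lemma}\label{lem:local}
There is an absolute constant $C$ such that, for $x\ge x_0+3L$,
\[
\int\big(w^2q^2+|q|\big)e^{-|y-x|}\,dy\le C\lambda^{-2}.
\]
\end{lemma}

\begin{proof}
Let $\varphi=\sech(\cdot-x)$, so that $|A\varphi|\le k*\varphi\le C\varphi$. Testing \eqref{forced} with $\varphi$ gives
\[
\frac12\int w^2q^2\varphi\le C\int|q|\varphi+\int(h^2+\lambda h^3)\varphi.
\]
Since $|q|=|wq|h$, Young's inequality yields $\int(w^2q^2+|q|)\varphi\le C\int(h^2+\lambda h^3)\varphi$. Outside $(-x_0,x_0)$ we have $h^2+\lambda h^3\le12\lambda^{-2}$. Inside, $h^2+\lambda h^3\le2\lambda^{-2}e^{3L}$, and $\int_{-x_0}^{x_0}\varphi\le2e^{-3L}$.
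\end{proof}

The next lemma rules out long plateaus.

\begin{lemma}\label{lem:plateau}
Let $\varepsilon>0$ and let $J\subset[x_0,\infty)$ be an interval on which either
\[
\textup{(a)}\ \ f_\sigma=1\text{ and }\lambda h\ge\varepsilon,\qquad\text{or}\qquad\textup{(b)}\ \ f_\sigma=0\text{ and }\lambda\zeta\ge\varepsilon.
\]
Then $|J|\le CL$, where $C$ depends only on $\varepsilon$.
\end{lemma}

\begin{proof}
Otherwise there are solutions $w_n$, with parameters $\lambda_n$ and $\sigma_n$, and intervals $J_n$ of the same type such that $|J_n|/L_n\to\infty$. On $J_n$ the function $w_n/\lambda_n$ is monotone, with values in $[1/2,1/\varepsilon]$. We discard the first $3L_n$ units of $J_n$ and cut the rest into many long pieces. This gives a piece $[y_n-\rho_n,y_n+\rho_n]$, with $\rho_n\to\infty$, on which the oscillation of $w_n/\lambda_n$ tends to zero.

We translate $y_n$ to the origin and rename $\lambda_n^{-1}w_n$, $\lambda_n^{-1}z_n$, $\lambda_nh_n$ and $\lambda_n^2q_n$ as $w_n$, $z_n$, $h_n$ and $q_n$. Then $z_n=Aw_n=w_n^3q_n$, and on $I_n=[-\rho_n,\rho_n]$
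\begin{equation}\label{rescaled}
\tfrac13Aq_n+\tfrac12w_n^2q_n^2=b_n,\qquad b_n=\bar fh_n^2+(h_n-\lambda_n)\big(h_n^2-\tfrac12(h_n+\lambda_n)\big),
\end{equation}
where $\bar f=1$ in case (a) and $\bar f=0$ in case (b). Along a subsequence $\lambda_n\to\bar\lambda$, and $h_n$ and $b_n$ converge uniformly on $I_n$ to constants $\bar h\ge\varepsilon$ and $\bar b$. By Lemma~\ref{lem:local}, $\int|q_n|e^{-|y|}\le C$, and $q_n$ and $z_n$ are bounded in $L^2$ on the unit subintervals of $I_n$.

We first show that $\Psi_n=k*|w_n'|\to0$ in $L^1_{\rm loc}$. For $y,s\ge1$ we have $k(y+s)\le e^{-2\pi}k(y-s)$. So by \eqref{fold} every monotone profile satisfies
\[
(k*|w'|)(y)\le2z(y)+2k(y-1)w(y)\quad\text{for }y\ge3.
\]
Hence $\Psi_n$ is also bounded in $L^2$ on the unit subintervals of $I_n$. If $|y|\le\rho_n-1<y'<\rho_n<s$, then $k(s-y)\le e^{-\pi(y'-y)}k(s-y')$. Averaging over $y'$, and arguing likewise on the left, we get
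\begin{equation}\label{far}
\int_{|s|>\rho_n}k(y-s)|w_n'(s)|\,ds\le Ce^{-\pi(\rho_n-|y|)}\quad\text{for }|y|\le\rho_n-1.
\end{equation}
Since $\int_{I_n}|w_n'|\to0$, the claim follows. As $|z_n|\le\Psi_n$, we deduce that
\begin{equation}\label{qsmall}
\int|q_n|e^{-\pi|y|}\,dy\to0.
\end{equation}

Next, fix $0\le\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[-3,3]$. We have
\[
\big(A(\chi w_n)-\chi z_n\big)(y)=\big(k*(\chi'w_n)\big)(y)+\int\big(\chi(s)-\chi(y)\big)k(y-s)w_n'(s)\,ds.
\]
By \eqref{far} and Lemma~\ref{lem:kernel}(i), this function and $A\chi$ are bounded in modulus by $Ce^{-\pi|y|}$. Testing \eqref{rescaled} with $\chi$ and with $\chi w_n$, and using \eqref{qsmall}, we find
\[
\frac12\int w_n^2q_n^2\chi=\int b_n\chi+o(1),\qquad\frac16\int w_n^3q_n^2\chi=\int b_nw_n\chi+o(1).
\]
Since $w_n$ tends to a positive constant, these relations force $\bar b=0$ and $\int q_n^2\chi\to0$. In case (a) this is impossible, because $b_n\ge h_n^2/2$.

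In case (b) we have $\bar h\ge\bar\lambda+\varepsilon$. Then $\bar b=0$ means that $\bar h^2=\frac12(\bar h+\bar\lambda)<\bar h$, so $\bar h<1$. We integrate the rescaled identity \eqref{first} over $x\in(0,1)$. By Lemma~\ref{lem:kernel}(i),
\[
\frac12(\bar h-\bar\lambda)^2(\bar h^{-1}-1)+o(1)\le C\iint|w_n'(s)||q_n(y)|k(s-y)\,ds\,dy,
\]
where the integral is over the pairs such that the segment from $y$ to $s$ meets $(0,1)$. The part with $|y|\le3$ is at most $\int_{-3}^3|q_n|\Psi_n$, which tends to zero. For $|y|>3$, the argument used for \eqref{far} bounds the integral in $s$ by $Ce^{-\pi|y|}\int_{-1}^2\Psi_n$, so this part tends to zero by \eqref{qsmall}. The left-hand side has a positive limit, which is a contradiction.
\end{proof}

We turn to the tail. Fix $\lambda_0\in(0,1)$, let $\varepsilon_0=(1-\lambda_0)/8$, and set
\[
x_1=\min\{x\ge x_0:\lambda\zeta(x)\le\varepsilon_0,\ f_\sigma(x)=0\},\qquad x_2=x_1+3L.
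\]

\begin{lemma}\label{lem:tail}
There are $C,\delta>0$, depending only on $\lambda_0$, such that if $\lambda\le\lambda_0$, then
\[
\int_{x_2}^\infty\big(w^2q^2+h\zeta\big)e^{\delta(y-x_2)}\,dy\le C\lambda^{-2}.
\]
\end{lemma}

\begin{proof}
On $[x_1,\infty)$ we have $R(h)=h\zeta\big(\frac12+\frac1{2h}-\lambda h\big)\ge\varepsilon_0h\zeta$. Indeed, $\lambda h\le\frac38$ if $\lambda\le\frac14$, and otherwise $h^{-1}\ge1-4\varepsilon_0$ and $\lambda h\le\lambda_0+\varepsilon_0$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$. For $\delta,\tau\in(0,1)$ put
\[
\varphi(x_2+y)=\frac{\chi(y)e^{\delta y}}{1+\tau e^{2\delta y}}.
\]
Then $|A\varphi(y)|\le C\delta\varphi(y)+Ce^{-|y-x_2|}$ with an absolute constant. Testing \eqref{forced} with $\varphi$ and using Lemma~\ref{lem:local},
\[
\int\big(\tfrac12w^2q^2+\varepsilon_0h\zeta\big)\varphi\le C\delta\int q\varphi+C\lambda^{-2}.
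\]
Distinguishing the cases $h\ge2$ and $h<2$, we see that $q\le w^2q^2+h\zeta+8z$ on $(0,\infty)$. Also $\int z\varphi=\int\eta A\varphi\le C\int h\zeta\varphi+C$. For small $\delta$ these terms are absorbed by the left-hand side, and we let $\tau\to0$.
\end{proof}

The last ingredient is a lower bound for the width of the crest.

\begin{lemma}\label{lem:crest}
Assume that $\lambda h_0\ge1$ and that $h(\ell)=h_0/2$ for some $\ell>0$. Then $\ell\ge(C\lambda h_0)^{-1}$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
We may assume that $\ell\le1$. Equation \eqref{forced} at the origin gives $Aq(0)\le6\lambda h_0^3$. On the other hand, by \eqref{fold} and Lemma~\ref{lem:kernel}(i),
\[
Aq(0)=2\int_0^\infty|k'|q\ge\frac{h_0^3}4\int_0^\ell|k'|z\ge\frac{h_0^3}4\int_0^\ell s^2k'(s)^2w'(s)\,ds\ge\frac{h_0^3}{C\ell}\int_0^\ell w'=\frac{h_0^2}{C\ell}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:bound}
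Let $\lambda_0\in(0,1)$. There are $C,\delta>0$ such that every monotone solution with $\lambda=\lambda_0$ and $\sigma\ge0$, or with $\lambda\le\lambda_0$ and $\sigma=0$, satisfies
\[
\sigma+\lambda h_0\le C,\qquad\int\big(w^2q^2+\zeta^2\big)e^{\delta|y|}\,dy\le C\lambda^{-2}.
\]
\end{proposition}

\begin{proof}
The interval $(x_0,x_1)$ consists of at most three pieces. The piece where $f_\sigma=1$ occurs only if $\lambda=\lambda_0$, and it is of type (a) with $\varepsilon=\lambda_0$. The piece where $0<f_\sigma<1$ has length at most $2$. The remaining piece is of type (b) with $\varepsilon=\varepsilon_0$. By Lemma~\ref{lem:plateau}, $x_2-x_0\le CL$. Lemma~\ref{lem:tail} and the Cauchy--Schwarz inequality then give $\int_{x_0}^\infty\zeta\le CL/\lambda$.

Since $h^{-1}\le\lambda/2$ on $(-x_0,x_0)$, Corollary~\ref{cor:poho} yields $\frac\lambda2\int\zeta^2\le2\int_{x_0}^\infty\zeta$. Therefore
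\begin{equation}\label{L2}
\lambda^2\int\zeta^2\le CL.
\end{equation}
If $\lambda h_0\ge4$, then $\zeta\ge h_0/4$ on $[0,\ell]$, and Lemma~\ref{lem:crest} turns \eqref{L2} into $\lambda h_0\le C\log(3+\lambda h_0)$. Thus $\lambda h_0$ and $L$ are bounded. As $\lambda\zeta\ge1$ on $[0,x_0)$, inequality \eqref{L2} also bounds $x_0$. Hence $x_2$ is bounded, and so is $\sigma\le\max\{1,x_1\}$. The weighted estimate follows from \eqref{L2}, Lemma~\ref{lem:local} at $x=x_2$, and Lemma~\ref{lem:tail}.
\end{proof}

In the rest of this section $\lambda\in(0,1)$ is fixed, and the constants may depend on it.

\begin{proposition}\label{prop:smooth}
For every $s\ge0$, the pairs $(\eta,q)$ associated with monotone solutions are bounded in $H^s\times H^s$, uniformly in $\sigma$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:bound}, the quantities $\sigma$, $h_0$, $\|\eta\|_{L^2}$ and $\|q\|_{L^2}$ are bounded. We use the equations
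\[
A\eta=-w^3q,\qquad Aq=-\tfrac32w^2q^2+3f_\sigma h^2-3R(h),
\]
and the usual product and composition estimates in $H^s\cap L^\infty$. If $M=\|q\|_{L^\infty}$ is bounded, each use of these equations gains half a derivative. So it suffices to bound $M$, and we may assume $M\ge1$. The equations give successively
\[
\|\eta\|_{H^{1/2}}\le C,\qquad\|q\|_{H^{1/2}}\le CM,\qquad\|q\|_{H^1}\le CM^2.
\]
Hence $|q|\ge M/2$ on an interval $J$ of length $(CM^2)^{-1}$, and $\int_Jw^2q^2\ge m_0$ for a constant $m_0>0$. On the other hand, testing \eqref{forced} shows that $\int w^2q^2\chi\le C_0\|\chi\|_{H^{1/2}}$ for all $\chi\in C_c^\infty(\R)$. Points have zero $H^{1/2}$ capacity, so we can fix $\chi\ge0$, equal to $1$ near the origin, with $C_0\|\chi\|_{H^{1/2}}<m_0$. No translate of $\chi$ can be equal to $1$ on all of $J$. This bounds $|J|$ from below, and so $M$ from above.
\end{proof}

\subsection{Decay at infinity}
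We write \eqref{forced} as a system for $U=(\eta,q)$:
\[
A\eta+q=N_1,\qquad\tfrac13Aq+(1-\lambda)\eta=N_2,
\]
where
\[
N_1=(1-w^3)q,\qquad N_2=f_\sigma h^2-\tfrac12w^2q^2-R(h)+(1-\lambda)\eta.
\]
Apart from the compactly supported term $f_\sigma h^2$, the pair $N=(N_1,N_2)$ vanishes to second order at $U=0$. Let $G$ be the multiplier with symbol $(\xi\coth\xi-\lambda)^{-1}$. The system is equivalent to
\begin{equation}\label{fixed}
U=\cT_\sigma(U):=\cM N,\qquad\cM N=\Big(G\big(N_2-\tfrac13AN_1\big),\ G\big((1-\lambda)N_1-AN_2\big)\Big).
\end{equation}

For $\mu>0$, let $Y^s_\mu$ be the space of pairs $U$, with even first and odd second component, such that $\cosh(\mu x)U\in H^s\times H^s$. Let $\nu\in(0,\pi/2)$ solve $\nu\cot\nu=\lambda$, and fix a smooth even function $\omega$ equal to $e^{-\nu|x|}$ for $|x|\ge1$.

\begin{lemma}\label{lem:M}
Let $s\ge0$ and $N\in Y^s_\mu$. If $\mu<\nu$, then $\|\cM N\|_{Y_\mu^{s+1/2}}\le C\|N\|_{Y^s_\mu}$. If $\nu<\mu<\pi$, then
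\begin{equation}\label{split}
\cM N=(\alpha_1\omega,\alpha_2\omega')+\tilde U,\qquad|\alpha_1|+|\alpha_2|+\|\tilde U\|_{Y_\mu^{s+1/2}}\le C\|N\|_{Y^s_\mu}.
\end{equation}
\end{lemma}

\begin{proof}
The expansion
\begin{equation}\label{coth}
\xi\coth\xi=1+\sum_{n\ge1}\frac{2\xi^2}{\xi^2+n^2\pi^2}
\end{equation}
shows that $\xi\coth\xi$ is real only if $\xi^2$ is real, and that it has positive derivative with respect to $\xi^2>-\pi^2$. Hence the symbol of $\cM$ is holomorphic in $|\operatorname{Im}\xi|<\pi$, except for simple poles at $\pm i\nu$. It is $O(|\xi|^{-1/2})$ at infinity in closed substrips. The transform $\widehat\omega$ has the same poles and decays rapidly in strips. If $\mu>\nu$, parity allows us to choose $\alpha_1$ and $\alpha_2$, linear in $\widehat N(i\nu)$, so that both poles cancel in the transform of $\tilde U$. The estimates then follow from the Paley--Wiener theorem.
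\end{proof}

Let $\cE$ be the Banach space of pairs $U=(\alpha_1\omega,\alpha_2\omega')+\tilde U$ with $\alpha_1,\alpha_2\in\R$ and $\tilde U\in Y^4_{5\nu/4}$. The cone
\[
\cU=\{(\eta,q)\in\cE:\ \eta'<0\text{ on }(0,\infty),\ \eta''(0)<0,\ \alpha_1>0\}
\]
is open in $\cE$, because $\eta''(0)$ controls the sign of $\eta'$ near the origin and $\alpha_1$ controls it near infinity.

\begin{proposition}\label{prop:cone}
The pairs $U$ associated with monotone solutions form a bounded subset of $\cE$. Those with $U\ne0$ belong to $\cU$.
\end{proposition}

\begin{proof}
Interpolating between Propositions~\ref{prop:bound} and \ref{prop:smooth}, we see that $U$ is bounded in $Y^4_\mu$ for some $\mu>0$. Then $N$ is bounded in $Y^4_{2\mu}$. By Lemma~\ref{lem:M}, after finitely many steps $U$ is bounded in $Y^4_{3\nu/4}$, and after one more it is bounded in $\cE$.

Let $U\ne0$. In view of Corollary~\ref{cor:nodal} and of $\eta\ge0$, we only have to exclude $\alpha_1=0$. In that case $\alpha_2=0$ as well, since $q=-h^3A\eta$. Iterating \eqref{split}, we find that $U\in Y^4_\mu$ for all $\mu<\pi$. For $1\le\mu<\pi$ let $b_\mu=\sqrt{3(1-\mu\cot\mu)}$, so that $A\cosh(\mu x)=b_\mu\sinh(\mu x)$ and $A\sinh(\mu x)=b_\mu\cosh(\mu x)$. Then
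\[
P_\mu:=\int q\sinh(\mu x)\ge\int z\sinh(\mu x)=b_\mu\int\eta\cosh(\mu x)>0.
\]
We test \eqref{forced} with $\cosh(\mu x)$. Since $|q(x)|\le C\min\{|x|,1\}$ and $R(h)\le C\eta$,
\[
b_\mu P_\mu\le C\int(q^2+\eta)\cosh(\mu x)\le C(1+b_\mu^{-1})P_\mu,
\]
with $C$ independent of $\mu$. This is impossible, because $b_\mu\to\infty$ as $\mu\to\pi$.
\end{proof}

\subsection{The degree argument}
We refer to \cite{De} for the properties of the Leray--Schauder degree.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda=c^{-2}$. Since $u=c\eta$ and $\zeta=\eta/(1-\eta)$, the stated properties of bell-shaped waves follow from Proposition~\ref{prop:cone}. Suppose, for contradiction, that $w\equiv1$ is the only monotone solution with $\sigma=0$.

By Propositions~\ref{prop:bound} and \ref{prop:cone}, there is $C_1>1$ such that all monotone solutions satisfy $\sigma<C_1$, $\|U\|_\cE<C_1$ and $\eta(0)<1-C_1^{-1}$. Consider the bounded open set
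\[
\Omega=\{U\in\cU:\ \|U\|_\cE<C_1,\ \eta(0)<1-C_1^{-1}\}.
\]
Since $\cE\subset Y^4_{3\nu/4}$, the map $(\sigma,U)\mapsto N$ is continuous and bounded from $[0,C_1]\times\overline\Omega$ to $Y^4_{3\nu/2}$. The embedding $Y^{9/2}_{3\nu/2}\subset Y^4_{5\nu/4}$ is compact. So by Lemma~\ref{lem:M}, $\cT_\sigma$ is a compact homotopy on $\overline\Omega$.

A fixed point in $\overline\Omega$ belongs to $H^\infty\times H^\infty$, by iteration of \eqref{fixed}, and thus gives a monotone solution. If $\sigma>0$ it is nonzero, so it lies in $\Omega$ by Proposition~\ref{prop:cone}. There is no fixed point for $\sigma=C_1$. Therefore
\begin{equation}\label{degree}
\deg(\mathrm{Id}-\cT_\sigma,\Omega,0)=0\quad\text{for all }\sigma\in(0,C_1].
\end{equation}

We now compute this degree for small $\sigma$. We have $\cT_0(0)=0$ and $D\cT_0(0)=0$. By the implicit function theorem, $\cT_\sigma$ has exactly one fixed point in a fixed neighborhood of $0$, namely
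\[
U_\sigma=\sigma(Gf,-AGf)+O(\sigma^2).
\]
Its index is $1$, because $\|D\cT_\sigma(U_\sigma)\|<1$. By \eqref{coth}, the symbol of $G$ is a Stieltjes function of $\xi^2$ (see the appendix). Hence the kernel $\Gamma$ of $G$ is a positive superposition of the functions $e^{-m|x|}$, with an atom at $m=\nu$. It follows that $\alpha_1>0$ for $Gf$, and that for $x>0$
\[
(Gf)'(x)=\int_0^\infty\big(\Gamma(x-s)-\Gamma(x+s)\big)f'(s)\,ds<0,\qquad(Gf)''(0)=-2\int_0^\infty\Gamma'f'<0.
\]
As $\cU$ is an open cone, $U_\sigma\in\Omega$ for small $\sigma>0$.

Finally, by compactness, fixed points in $\Omega$ accumulate as $\sigma\to0$ only at monotone solutions with $\sigma=0$. By our assumption they tend to $0$. So $U_\sigma$ is the only fixed point in $\Omega$ for small $\sigma$, and the degree is $1$. This contradicts \eqref{degree}.
\end{proof}

\section{Height of the waves}
\begin{proof}[Proof of Theorem~\ref{thm:height}]
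Identity \eqref{first} with $x=0$ and $\sigma=0$ reads
\begin{equation}\label{height}
\frac{(h_0-1)^2}{2h_0}(\lambda h_0-1)=\frac23\int_0^\infty\!\!\int_0^\infty w'(s)q(y)|k'(s+y)|\,dy\,ds.
\end{equation}
The right-hand side is positive, so $h_0>c^2$. Since $\max u=c(1-h_0^{-1})$, this proves the first assertion.

Let $c\ge3$, so that $h_0>9$. Proposition~\ref{prop:bound} with $\lambda_0=1/9$ gives $h_0\le Cc^2$. Define $0<\ell<\ell_1$ by $h(\ell)=h_0/2$ and $h(\ell_1)=h_0/4$. By Lemma~\ref{lem:crest}, $\ell\ge C^{-1}$. On $[0,\ell_1]$ we have $\zeta\ge(8\lambda)^{-1}$, so $\ell_1\le C$ by Proposition~\ref{prop:bound}. Since $\int_\ell^{\ell_1}w'=2/h_0$, formula \eqref{fold} gives
\[
q(y)\ge\tfrac12h_0^2\,y\,|k'(\ell_1)|\quad\text{for }0<y<\ell.
\]
We restrict the integral in \eqref{height} to $y\in(0,\ell)$ and $s\in(\ell,\ell_1)$, and find that it is at least $C^{-1}h_0$. Hence $\lambda h_0-1\ge C^{-1}$.
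\end{proof}

\section*{Appendix}
We use the following classical facts on Stieltjes functions \cite[Chapters 2, 6 and 7]{SSV}. Suppose that $\Phi$ is holomorphic in $\mathbb C\setminus(-\infty,0]$, maps the upper half-plane to the lower one, is positive on $(0,\infty)$ and tends to $0$ at $+\infty$. Then $\Phi(\varsigma)=\int_{[0,\infty)}(\varsigma+t)^{-1}d\mu(t)$ for a positive measure $\mu$, which is the vague limit of $-\pi^{-1}\operatorname{Im}\Phi(-t+i\varepsilon)\,dt$ as $\varepsilon\downarrow0$.

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
These facts apply to the square root of $\sum_{n\ge1}6/(\varsigma+n^2\pi^2)$. Its singularities are of inverse square root type, so $\mu$ has no singular part. Setting $t=m^2$, we obtain
\[
F(\xi)=\int_0^\infty\frac{2m}{\xi^2+m^2}\,\frac{\sqrt{3(m\cot m-1)^+}}{\pi m}\,dm.
\]
The density vanishes unless $m=n\pi+\theta$ with $n\ge1$ and $0<\theta<\pi/2$. Let $c_n(\theta)=\sqrt{(n\pi+\theta-\tan\theta)^+}\le\sqrt{n\pi}$. For $r>0$ and $j\ge0$,
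\begin{equation}\tag{A.1}\label{rep}
(-1)^jk^{(j)}(r)=\frac{\sqrt3}\pi\int_0^{\pi/2}\sqrt{\cot\theta}\,\sum_{n\ge1}(n\pi+\theta)^{j-1}c_n(\theta)e^{-(n\pi+\theta)r}\,d\theta.
\end{equation}
Thus $k$ is completely monotone and $e^{\pi r}k(r)$ is nonincreasing.

We compare \eqref{rep} with $S_\alpha(r)=\sum_{n\ge1}(n\pi)^{\alpha-1}e^{-n\pi r}$. We claim that $r^\alpha S_\alpha(r)$ is nonincreasing for $\alpha\in\{\frac32,\frac52,3\}$. For $r\ge\alpha/\pi$ this holds term by term. For smaller $r$ we use the Poisson summation formula,
\[
r^\alpha S_\alpha(r)=\frac{\Gamma(\alpha)}\pi\Big(1+2\operatorname{Re}\sum_{l\ge1}(1+2il/r)^{-\alpha}\Big),
\]
where $\Gamma$ now denotes Euler's function. The derivative of the real part of the $l$-th term has the sign of $\sin\big((\alpha+1)\arctan(2l/r)\big)$. For our three values of $\alpha$ we have $2l/r>2\pi/\alpha>\tan\frac\pi{\alpha+1}$. So the angle lies in $(\pi,2\pi)$, and the claim follows. Since $S_\alpha'=-S_{\alpha+1}$, we deduce that
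\begin{equation}\tag{A.2}\label{S}
S_{3/2}\le\tfrac23rS_{5/2},\qquad S_{5/2}\le\tfrac25rS_{7/2},\qquad S_3\le\frac2{\pi r^3}.
\end{equation}

Next, using $\int_0^{\pi/2}\sqrt{\cot\theta}\,d\theta=\pi/\sqrt2$, we get
\begin{equation}\tag{A.3}\label{major}
|k^{(j)}|\le\sqrt{3/2}\;S_{j+1/2}\quad\text{for }j=0,1,2,3.
\end{equation}
This is immediate from \eqref{rep} for $j=0,1$. For $j=2,3$, by \eqref{S}, the sum in \eqref{rep} is at most
\[
e^{-\theta r}\big(1+\tfrac23\theta r\big)S_{5/2}\le S_{5/2},\qquad\text{respectively}\qquad e^{-\theta r}\big(1+\tfrac45\theta r+\tfrac4{15}\theta^2r^2\big)S_{7/2}\le S_{7/2}.
\]

We can now verify the four statements. By \eqref{major}, $k\le C(1+r^{-1/2})e^{-\pi r}$ and $|k'|\le Cr^{-3/2}$. Restricting \eqref{rep} to $\theta<\pi/4$ gives $k\ge C^{-1}r^{-1/2}$ and $|k'|\ge C^{-1}r^{-3/2}$ for $r\le1$. Completely monotone functions are log-convex, so $|k'|/k$ is nonincreasing. This proves (i).

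For fixed $\theta$, the ratio $c_n(\theta)/\sqrt n$ is nondecreasing in $n$. Chebyshev's sum inequality and \eqref{S} give
\[
\sum_{n\ge1}n\pi c_n(\theta)e^{-n\pi r}\ge\frac{S_{5/2}}{S_{3/2}}\sum_{n\ge1}c_n(\theta)e^{-n\pi r}\ge\frac3{2r}\sum_{n\ge1}c_n(\theta)e^{-n\pi r},
\]
and (ii) follows from \eqref{rep}. For (iii), we use $Q=3S_2$ and the Cauchy--Schwarz inequality:
\[
K^2\le\tfrac32S_{5/2}^2\le\tfrac32S_2S_3\le\frac Q{\pi r^3}.
\]
Finally, $\sum_{l\ge1}l^{-1/2}(n+l)^{-1}\le\int_0^\infty l^{-1/2}(n+l)^{-1}dl=\pi n^{-1/2}$. Hence, by \eqref{major},
\[
\int_0^\infty k(\rho)|K'(r+\rho)|\,d\rho\le\frac{3\pi}2\sum_{n,l\ge1}\frac{n^{5/2}e^{-n\pi r}}{l^{1/2}(n+l)}\le\frac32S_3(r)=\frac12|Q'(r)|,
\]
which is (iv).
\end{proof}

\end{document}
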